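\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\LS}{L^{2}(\mathbb{S}^{d-1})}

\begin{document}
\title[Fischer decompositions via the Lie sphere]{Fischer decompositions for entire functions via an estimate on the Lie sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=P_{2k}-P_{\beta}-\cdots-P_{0}$ be a polynomial whose leading term, as a quadratic form on the homogeneous polynomials of degree $m$ in $\LS$, is bounded below by $1/(C(m+D)^{\alpha})$. H. Render and J. M. Aldaz proved that every entire function $f$ of order $\rho<(2k-\beta)/\alpha$ can be written as $f=Pq+h$, where $q$ and $h$ are entire of order at most $\rho$ and $\Delta^{k}h=0$. We give a short proof of this theorem, based on one application of the Cauchy--Schwarz inequality on a Lie sphere of suitable radius. The same estimate shows that the decomposition is unique.
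\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to E. Fischer \cite{Fisc17}, who decomposed polynomials into a multiple of a given homogeneous polynomial and a solution of an associated differential equation. H. S. Shapiro \cite{Shap89} carried Fischer's theorem over to entire functions. D. Khavinson and Shapiro \cite{KhSh92} proved that on an ellipsoid the Dirichlet problem with entire data has an entire solution, and D. Armitage \cite{Armi04} compared the growth of the solution with that of the data. H. Render \cite{Rend08} obtained the decomposition
\begin{equation}\label{eqdec}
f=Pq+h\quad\text{with}\quad\Delta^{k}h=0
\end{equation}
for all entire $f$ when $P$ has degree $2k$ and an elliptic leading term. In \cite{ReAl22}, Render and J. M. Aldaz replaced ellipticity by an integral inequality, at the price of a bound on the order of $f$. Our aim is to give a simpler proof of their theorem.

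We begin with the notation. Polynomials have complex coefficients and are regarded as functions on $\mathbb{C}^{d}$, and $\Delta=\sum_{j}\partial^{2}/\partial z_{j}^{2}$. The unit sphere $\Sph$ of $\mathbb{R}^{d}$ carries its normalized surface measure $d\theta$, and
\[
\langle f,g\rangle_{\LS}=\int_{\Sph}f(\theta)\overline{g(\theta)}\,d\theta .
\]
For an entire function $f$, the maximum modulus and the order are
\[
M(f,r)=\max_{z\in\mathbb{C}^{d},\,|z|\le r}|f(z)|,\qquad
\rho(f)=\limsup_{r\to\infty}\frac{\log^{+}\log^{+}M(f,r)}{\log r}.
\]
Reading $(2k-\beta)/\alpha$ as $\infty$ when $\alpha=0$, we can state the main result of \cite{ReAl22} as follows.

\begin{theorem}[Render and Aldaz]\label{ThmMain}
Let $0\le\beta<2k$ and $P=P_{2k}-P_{\beta}-\cdots-P_{0}$, where each $P_{j}$ is a homogeneous polynomial of degree $j$. Suppose that for some $C,D>0$ and $\alpha\ge0$, every homogeneous polynomial $f_{m}$ of degree $m\ge0$ satisfies
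\begin{equation}\label{eqhyp}
\langle P_{2k}f_{m},f_{m}\rangle_{\LS}\ge\frac{1}{C(m+D)^{\alpha}}\langle f_{m},f_{m}\rangle_{\LS}.
\end{equation}
If $f$ is entire of order $\rho<(2k-\beta)/\alpha$, then \eqref{eqdec} holds for some entire functions $q$ and $h$ of order at most $\rho$.
\end{theorem}

\begin{proof}
Theorem \ref{ThmGrowth} below gives an entire function $q$ with $\Delta^{k}(f-Pq)=0$ and $M(q,r)\le AM(f,6r)+B$ for all $r>0$, where $A$ and $B$ are constants. Hence $q$ has order at most $\rho$, and so does $h=f-Pq$.
\end{proof}

Let us compare the two arguments. In \cite{ReAl22} one first bounds the operator $T$ which sends a polynomial to its Fischer quotient by $P_{2k}$. The quotient by $P$ is then expanded into a multiple sum of products $TP_{s_{j}}\cdots TP_{s_{0}}T$. These products are estimated, regrouped by degree and summed, and the order of the result is read off from its Taylor coefficients. Here we treat $P$ as a whole, so that the operator $T$, the expansion and the regrouping all disappear. On the Lie sphere $\{Re^{it}\theta:t\in\mathbb{R},\ \theta\in\Sph\}$ the solutions of $\Delta^{k}h=0$ are orthogonal to the multiples of $(z_{1}^{2}+\cdots+z_{d}^{2})^{k}$, and for polynomials $q$ of degree at most $n$ the leading term of $P$ dominates the others once $R$ exceeds a constant times $(n+1)^{\alpha/(2k-\beta)}$. This gives Proposition \ref{PropKey}, after which only a geometric series remains to be summed. The proof is contained in Sections \ref{SecEntire} and \ref{SecEst}, and it relies only on three textbook facts about harmonic polynomials.

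Several ingredients come from earlier work. Solving the problem for each Taylor term and adding the solutions is the scheme of \cite{KhSh92} and \cite{Rend08}, where polynomial solutions are also obtained from injectivity. Proposition \ref{PropKey} extends to non-homogeneous $P$ and $q$ the Cauchy--Schwarz argument of \cite[Proposition 11]{ReAl22}. The $L^{2}$ norm on the Lie sphere is classical, see \cite{Hua63} and \cite{Mori98}, and it was used for polyharmonic functions in \cite{KoRe12}. Lemma \ref{LemLie} is known in substance: compare \cite[Theorem 2]{Rend08} for part (a), and \cite{Sici74} or the Cauchy--Hua formula for part (b). Our contribution is to use this norm with a radius adapted to the degree.

The same proposition yields uniqueness, which is not proved in \cite{ReAl22}. For the operator obtained from the leading term of $P$, in place of $\Delta^{k}$, existence and uniqueness theorems can be found in \cite{AlRe23} and \cite{AlRe24a}.

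\begin{theorem}\label{ThmUnique}
Let $P$ be as in Theorem \ref{ThmMain}. If $q$ is entire of order less than $(2k-\beta)/\alpha$ and $\Delta^{k}(Pq)=0$, then $q=0$. In particular, the functions $q$ and $h$ in Theorem \ref{ThmMain} are unique.
\end{theorem}

The applications in \cite{ReAl22} to unbounded planar domains depend on the next inequality, \cite[Theorem 3]{ReAl22}. It plays no part in the proof of Theorem \ref{ThmMain}, but it too has a short proof, which we give in the last section.

\begin{theorem}[Render and Aldaz]\label{ThmPlane}
Every homogeneous polynomial $f_{m}$ of degree $m$ in two variables satisfies
\[
\langle x_{2}^{2}f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}\ge\frac{\pi^{2}}{4(m+4)^{2}}\langle f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}.
\]
\end{theorem}

Thus Theorem \ref{ThmMain} applies, with $k=1$ and $\alpha=2$, to $P=x_{2}^{2}-ax_{1}$ and to $P=x_{2}^{2}-a^{2}$, where $a>0$. The Dirichlet problem therefore has an entire harmonic solution for data of order less than $1/2$ on a parabola, and for data of order less than $1$ on a strip. An example from \cite{ReAl22} shows that the strict inequality in Theorem \ref{ThmUnique} is needed: the harmonic function $e^{\pi x_{1}/a}\sin(\pi x_{2}/a)$ is the product of $x_{2}^{2}-a^{2}$ and an entire function of order $1$.

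For quadrics in higher dimensions we refer to \cite{AlRe24b}. The supplementary results on the type of $q$ in \cite[Theorem 10]{ReAl22} are not discussed here.

\section{Entire functions and the Lie sphere}\label{SecEntire}

Write $f=\sum_{m\ge0}f_{m}$ for the expansion of an entire function into homogeneous polynomials. For $R>0$ and entire $f$ and $g$ we set
\begin{equation}\label{eqLie}
\begin{aligned}
\langle f,g\rangle_{R}&:=\frac{1}{2\pi}\int_{0}^{2\pi}\int_{\Sph}f(Re^{it}\theta)\overline{g(Re^{it}\theta)}\,d\theta\,dt\\
&\phantom{:}=\sum_{m=0}^{\infty}R^{2m}\langle f_{m},g_{m}\rangle_{\LS},
\end{aligned}
\end{equation}
where the second line is obtained by integrating in $t$. This is an inner product, since a homogeneous polynomial that vanishes on $\Sph$ is zero. The integral shows that the associated norm satisfies $\|fg\|_{R}\le M(f,R)\|g\|_{R}$. The series shows that $\|f\|_{R}$ is nondecreasing in $R$, and that
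\begin{equation}\label{eqCauchy}
\|f_{m}\|_{R}=2^{-m}\|f_{m}\|_{2R}\le2^{-m}\|f\|_{2R}\le2^{-m}M(f,2R).
\end{equation}

Let $Q(z)=z_{1}^{2}+\cdots+z_{d}^{2}$, and let $\mathcal{H}_{l}$ be the space of homogeneous harmonic polynomials of degree $l$. We need three classical facts, see \cite[Chapters 1 and 5]{ABR01} (for $d=1$ they are immediate). Every polynomial is a finite sum of elements of the spaces $Q^{j}\mathcal{H}_{l}$, $j,l\ge0$ (the Gauss decomposition). The spaces $\mathcal{H}_{l}$ are pairwise orthogonal in $\LS$. Finally, every harmonic polynomial $u$ satisfies Poisson's formula
\begin{equation}\label{eqPoisson}
u(z)=\int_{\Sph}\frac{1-Q(z)}{Q(z-\theta)^{d/2}}\,u(\theta)\,d\theta\qquad(z\in\mathbb{R}^{d},\ |z|<1).
\end{equation}

\begin{lemma}\label{LemLie}
\textup{(a)} If $h$ is entire and $\Delta^{k}h=0$, then $\langle h,Q^{k}p\rangle_{R}=0$ for every polynomial $p$ and every $R>0$.

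\textup{(b)} There is a constant $c_{d}$ such that $M(p,r)\le c_{d}\|p\|_{3r}$ for every polynomial $p$ and every $r>0$.
\end{lemma}

\begin{proof}
The spaces $Q^{j}\mathcal{H}_{l}$ are pairwise orthogonal for $\langle\cdot,\cdot\rangle_{R}$. Indeed, if two of them have different degrees $2j+l$, this follows from \eqref{eqLie}. Otherwise they have different values of $l$, and we use that $Q=1$ on $\Sph$.

(a) For $Y\in\mathcal{H}_{l}$ and $j\ge1$ one has $\Delta(Q^{j}Y)=2j(2j+2l+d-2)Q^{j-1}Y$. So $\Delta^{k}$ annihilates $Q^{j}\mathcal{H}_{l}$ if $j<k$, and maps it injectively into $Q^{j-k}\mathcal{H}_{l}$ if $j\ge k$. Each homogeneous part $h_{m}$ satisfies $\Delta^{k}h_{m}=0$, and hence only has components with $j<k$, whereas $Q^{k}p$ only has components with $j\ge k$.

(b) Replacing $p(z)$ by $p(3rz)$, we may take $r=1/3$. Write $p=\sum_{j}Q^{j}u_{j}$ with harmonic polynomials $u_{j}$. By orthogonality,
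\[
\|u_{j}\|_{\LS}=\|Q^{j}u_{j}\|_{1}\le\|p\|_{1}.
\]
For complex $z$ with $|z|<2/5$ we have $|Q(z-\theta)-1|\le2|z|+|z|^{2}<1$, so \eqref{eqPoisson} extends to these $z$ by analytic continuation. If $|z|\le1/3$, then $|Q(z)|\le1/9$ and $|Q(z-\theta)|\ge2/9$. Therefore
\[
|p(z)|\le\sum_{j}9^{-j}|u_{j}(z)|\le\frac{9}{8}\cdot\frac{10}{9}\Big(\frac{9}{2}\Big)^{d/2}\|p\|_{1}.\qedhere
\]
\end{proof}

\section{An estimate for the Fischer decomposition}\label{SecEst}

Let $P$ be as in Theorem \ref{ThmMain}. Increasing $C$ and $D$ preserves \eqref{eqhyp}, so we assume $C,D\ge1$. Write $P=P_{2k}-L$, and define
\[
K=\sum_{j=0}^{\beta}M(P_{j},1),\qquad R_{n}=\big((K+1)C(n+D)^{\alpha}\big)^{1/(2k-\beta)}.
\]
Then $R_{n}\ge1$, and $M(L,R)\le KR^{\beta}$ for all $R\ge1$.

\begin{proposition}\label{PropKey}
Let $q$ be a polynomial of degree at most $n$, and let $g$ be an entire function with $\Delta^{k}(Pq)=\Delta^{k}g$. Then
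\[
\|q\|_{R}\le\|g\|_{R}\quad\text{for all }R\ge R_{n}.
\]
\end{proposition}

\begin{proof}
By \eqref{eqLie}, \eqref{eqhyp} and $R\ge R_{n}$,
\begin{align*}
\langle P_{2k}q,Q^{k}q\rangle_{R}&=\sum_{m=0}^{n}R^{2m+4k}\langle P_{2k}q_{m},q_{m}\rangle_{\LS}\\
&\ge\frac{R^{4k}}{C(n+D)^{\alpha}}\|q\|_{R}^{2}\ge(K+1)R^{2k+\beta}\|q\|_{R}^{2}.
\end{align*}
On the other hand, $g-Pq$ is orthogonal to $Q^{k}q$ by Lemma \ref{LemLie}(a). Since $\|Q^{k}q\|_{R}=R^{2k}\|q\|_{R}$, the Cauchy--Schwarz inequality gives
\[
\langle P_{2k}q,Q^{k}q\rangle_{R}=\langle g+Lq,Q^{k}q\rangle_{R}\le\big(\|g\|_{R}+KR^{\beta}\|q\|_{R}\big)R^{2k}\|q\|_{R}.
\]
Comparing the two bounds we get $R^{\beta}\|q\|_{R}\le\|g\|_{R}$, and $R^{\beta}\ge1$.
\end{proof}

The restriction on the order is used only through the following observation: if $f$ is entire and $\rho(f)<(2k-\beta)/\alpha$, then
\begin{equation}\label{eqsmall}
\log^{+}M(f,2R_{m})=o(m)\quad\text{as }m\to\infty.
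\end{equation}
For $\alpha=0$ this is clear, because $R_{m}$ does not depend on $m$. For $\alpha>0$, choose $\sigma$ with $\rho(f)<\sigma<(2k-\beta)/\alpha$. For large $m$ the left side of \eqref{eqsmall} is at most $(2R_{m})^{\sigma}=O(m^{\alpha\sigma/(2k-\beta)})$, and the last exponent is less than $1$.

\begin{theorem}\label{ThmGrowth}
Let $f$ be entire of order less than $(2k-\beta)/\alpha$. Then there are an entire function $q$ and a constant $B$ such that $\Delta^{k}(Pq)=\Delta^{k}f$ and
\[
M(q,r)\le2c_{d}M(f,6r)+B\quad\text{for all }r>0.
\]
\end{theorem}

\begin{proof}
The linear map $p\mapsto\Delta^{k}(Pp)$ sends the finite dimensional space of polynomials of degree at most $m$ into itself. It is injective, by Proposition \ref{PropKey} with $g=0$, and hence surjective. So there is a polynomial $q^{(m)}$ of degree at most $m$ with $\Delta^{k}(Pq^{(m)})=\Delta^{k}f_{m}$.

Given $r>0$, put $R=\max\{3r,R_{m}\}$. By Lemma \ref{LemLie}(b), Proposition \ref{PropKey} and \eqref{eqCauchy},
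\[
M(q^{(m)},r)\le c_{d}\|q^{(m)}\|_{R}\le c_{d}\|f_{m}\|_{R}\le c_{d}2^{-m}\big(M(f,6r)+M(f,2R_{m})\big).
\]
The constant $B:=c_{d}\sum_{m}2^{-m}M(f,2R_{m})$ is finite by \eqref{eqsmall}. Thus $q:=\sum_{m}q^{(m)}$ converges uniformly on compact subsets of $\mathbb{C}^{d}$ to an entire function satisfying the stated bound. Differentiating term by term, we obtain $\Delta^{k}(Pq)=\sum_{m}\Delta^{k}f_{m}=\Delta^{k}f$.
\end{proof}

The proof of Theorem \ref{ThmMain} is now complete.

\section{Uniqueness of the decomposition}

\begin{proof}[Proof of Theorem \ref{ThmUnique}]
Let $s_{n}=q_{0}+\cdots+q_{n}$ be the Taylor polynomial of $q$ of degree $n$. Since $\Delta^{k}(Pq)=0$, Proposition \ref{PropKey} applies to $s_{n}$ with $g=P(s_{n}-q)$. Together with \eqref{eqCauchy} it gives
\[
\|s_{n}\|_{1}\le\|s_{n}\|_{R_{n}}\le M(P,R_{n})\sum_{m>n}\|q_{m}\|_{R_{n}}\le2^{-n}M(P,R_{n})M(q,2R_{n}).
\]
Here $M(P,R_{n})$ grows at most like a power of $n$, so by \eqref{eqsmall} the right side tends to $0$. The left side tends to $\|q\|_{1}$, and therefore $q=0$. Applying this to the difference of two quotients proves the last assertion.
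\end{proof}

When $\alpha=0$, relation \eqref{eqsmall} holds for every entire function, even of infinite order. So the proofs above also recover the existence and uniqueness of \eqref{eqdec} among all entire functions for elliptic $P_{2k}$, due to Render \cite{Rend08}.

\section{The integral inequality in the plane}

We reduce Theorem \ref{ThmPlane} to a discrete Wirtinger inequality of K. Fan, O. Taussky and J. Todd \cite{FTT55}, whose proof is included.

\begin{proof}[Proof of Theorem \ref{ThmPlane}]
Write $f_{m}(\cos t,\sin t)=\sum_{j=0}^{m}a_{j}e^{i(2j-m)t}$, and set $a_{-1}=a_{m+1}=0$. Multiplying by $2i\sin t=e^{it}-e^{-it}$ and using Parseval's identity, we find that
\[
4\langle x_{2}^{2}f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}=\sum_{j=0}^{m+1}|a_{j}-a_{j-1}|^{2},\qquad
\langle f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}=\sum_{j=0}^{m}|a_{j}|^{2}.
\]
The first sum is the Hermitian form of the tridiagonal matrix of size $m+1$ with $2$ on the diagonal and $-1$ next to it. Put $y=\pi/(2m+4)$. For $s=1,\dots,m+1$, the vector $(\sin(2(j+1)sy))_{j=0}^{m}$ is an eigenvector of this matrix with eigenvalue $4\sin^{2}(sy)$. These $m+1$ eigenvalues are distinct, and the least of them is $4\sin^{2}y$. Hence
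\[
\langle x_{2}^{2}f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}\ge\sin^{2}y\;\langle f_{m},f_{m}\rangle_{L^{2}(\mathbb{S}^{1})}.
\]
Finally, $y^{2}/6\le1/(m+2)^{2}\le2/(m+4)$, so
\[
\sin y\ge y\Big(1-\frac{y^{2}}{6}\Big)\ge y\,\frac{m+2}{m+4}=\frac{\pi}{2(m+4)}.\qedhere
\]
\end{proof}

\end{document}
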